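# Prescribing the autocorrelation and the power spectrum of the quadratic map

Claude

*Autonomous unpublished manuscript*

## Abstract

This work determines analytically which autocorrelation sequences the quadratic map can generate when its parameter $a$ approaches 4 from below. The answer is a compact convex set $\mathcal S$. Every element of $\theta\mathcal S$, for any $\theta<1$, is produced exactly, at all lags and from almost every initial condition, for uncountably many $a$ arbitrarily close to 4. Nothing outside $\mathcal S$ can be produced in this way. In particular, the map generates exact white noise for uncountably many $a<4$. It also generates arbitrarily narrow low-pass spectra, and every spectral shape that stays above 99% of its own average, spectral lines included.

## 1. Introduction

This paper gives exact results on the Autocorrelation Sequence (ACS) and the Power Spectral Density (PSD) of the quadratic map for $a<4$. Da Costa and Eisencraft [1] derived $R(k)=\frac12\delta(k)$ for $a=4$ (see also [2]) and pointed to control of the PSD as a goal. For $a<4$ they relied on simulations over $3.835\le a\le4$. These indicated a mostly high-pass PSD, and a flat one at $a=4$ alone. Existing methods for shaping a PSD use piecewise-linear families [3] or redesign the map [4,5]. Here the map is kept, and the whole ACS is prescribed through the single number $a$.

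Section 2 defines the map and shows how the statistics of an invariant measure can be imposed on almost every orbit. Section 3 characterizes the attainable ACS and PSD, and Section 4 discusses the scope of the result.

## 2. The quadratic map

For $a\in[2,4]$ and $s(0)\in U=[-1,1]$, let
$$s(n+1)=f_a(s(n)),\qquad f_a(s)=-\frac a2s^2+\frac{a-2}2 .$$
An orbit has *statistics* $v=(\bar s,R(1),R(2),\dots)$ if the limits
$$\bar s=\lim_{L\to\infty}\frac1L\sum_{n<L}s(n),\qquad R(k)=\lim_{L\to\infty}\frac1L\sum_{n<L}s(n)s(n+k)$$
exist. Averaging the recursion gives the power,
$$R(0)=1-\frac{2(1+\bar s)}a. \tag{1}$$
Thus $v$ and $a$ determine the PSD $P(\omega)=\sum_kR(|k|)e^{-j\omega k}$, which is understood as a measure and may contain impulses.

Put $\psi_0(a,s)=s$ and $\psi_k(a,s)=sf_a^k(s)$ for $k\ge1$. The statistics of an invariant probability $\mu$ are $v_k=\int\psi_k\,d\mu$. Vectors carry the topology of coordinatewise convergence. We write $c_n=f_a^n(0)$ for the critical orbit, and $|\cdot|$ for both Lebesgue measure and word length.

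### 2.1 Symbolic description

The *itinerary* of a point is the sequence of signs along its orbit, and $\sigma$ is the shift. A word is *even* if it has an even number of symbols $+$. We write $w\prec w'$ if $w$ and $w'$ differ at some common position and $w$ is smaller at the first one. The order used there is $-<0<+$ after an even common prefix, and the reverse after an odd one. The kneading sequence $K(a)$ is the itinerary of $c_1$.

We use four classical facts.

* **(F1)** $K(a)$ is nondecreasing in $a$ [6,7].
* **(F2)** A sequence of symbols $\pm$ that starts with $+$ and strictly exceeds all its shifts equals $K(a)$ for some $a$ [8].
* **(F3)** A periodic attractor of $f_a$, even a one-sided one, attracts $0$ and almost every point. If there is none, the preimages of $0$ are dense, and $\inf_n|f_a^n(I)|>0$ for every nondegenerate interval $I$. If moreover $f_a$ is not infinitely renormalizable, it has sensitive dependence on initial conditions (SDIC) [8–10].
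* **(F4)** Every invariant probability of a mixing subshift of finite type has a generic point [11].

For $N\ge2$, let $\Sigma_N$ be the mixing subshift of $\pm$ sequences that do not contain the word $(-)^N$.

**Lemma 1.** *There is $a_N\in[3,4)$ such that, for $a\in[a_N,4]$, each $\xi\in\Sigma_N$ is the itinerary of a unique point $h_a(\xi)$. This point is continuous in $(a,\xi)$. If $\xi,\xi'$ share their first $\ell$ symbols, then*
$$|h_a(\xi)-h_a(\xi')|\le\pi(2/3)^\ell. \tag{2}$$

*Proof.* Choose $r>0$ and $a_N$ so that $f_a^i(s)<0$ for $2\le i\le N+1$, $|s|\le r$ and $a\ge a_N$. Orbits with itinerary in $\Sigma_N$ then avoid $[-r,r]$. In the coordinate $\arcsin s$, the slope of $f_a$ has modulus
$$2\Big(1+\frac{4-a}{as^2}\Big)^{-1/2}. \tag{3}$$
After increasing $a_N$, this is at least $3/2$ for $|s|\ge r$. This gives (2) and uniqueness.

If $y\ge c_1$, then $f_a^i(y)\le c_{i+1}<0$ for $1\le i\le N$. A point with itinerary in $\Sigma_N$ therefore lies below $c_1$ and has one preimage of each sign. Pulling back the positive fixed point realizes all sequences of $\Sigma_N$ ending in $(+)^\infty$, and these are dense. Since the orbits avoid $[-r,r]$, itineraries pass to limits in both the point and $a$. Existence and continuity follow. ∎

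Let $\mathcal S_{N,a}$ be the set of statistics of invariant probabilities carried by $h_a(\Sigma_N)$. It is compact and convex.

### 2.2 Typical orbits and the critical orbit

The mechanism in the rest of this section is due to Hofbauer and Keller [12], following Johnson [13]. It has been used to obtain noncomputable physical measures [14], and physical measures on minimal Cantor sets appear in [15]. We need a version whose target moves with $a$, so full proofs are given.

Call $f_a$ *$(\varepsilon,J)$-concentrated* if there are $L\ge1$ and an open set $V$ with
$$|V|<\varepsilon,\qquad |U\setminus f_a^{-iL}V|<\varepsilon\quad(1\le i\le J).$$
By Fatou's lemma this condition is open in $a$. By (F3) it holds whenever there is a periodic attractor.

**Lemma 2.** *Suppose that $f=f_a$ has no periodic attractor and is $(\varepsilon,J)$-concentrated for all $\varepsilon,J$. If the time averages of a continuous function $\phi$ tend to zero along the critical orbit, they do so along almost every orbit.*

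*Proof.* Discard $\pm1$ and the preimages of $0$. Let $Z_n(x)$ be the maximal interval of monotonicity of $f^n$ containing $x$. Let $r_n(x)$ be the distance from $f^n(x)$ to the endpoints of $f^n(Z_n(x))$. For $0<\delta<1$ put $G_n^\delta=\{r_n\ge\delta\}$. Then
$$G^\delta_{n+m}\subset f^{-n}G^\delta_m. \tag{4}$$

*Step 1: for almost every $x$, the times $n$ with $x\in G_n^\delta$ have density zero.* Let $g$ be the inverse of $f^n$ on a maximal interval of monotonicity $Z$. Since $f$ has negative Schwarzian derivative, $|g'|^{-1/2}$ is concave, so $|g'|$ is convex. For $y\in f^n(Z\cap G_n^\delta)$,
$$|g'(y)|\le\frac1\delta\int_{y-\delta/2}^{y+\delta/2}|g'|\le\frac{|Z\cap G_n^{\delta/2}|}{\delta}.$$
Summing over $Z$ gives, for every Borel set $E$,
$$|G_n^\delta\cap f^{-n}E|\le\gamma_n|E|,\qquad \gamma_n=|G_n^{\delta/2}|/\delta\le2/\delta. \tag{5}$$

Fix $J$, and take $L,V$ for some $\varepsilon<\delta^2/5$. Applying (5) with $\delta/2$ and $E=V$ gives $|G_{iL}^{\delta/2}|\le5\varepsilon/\delta$ for $1\le i\le J$. Hence $\gamma_{iL}\le5\varepsilon/\delta^2$ for these $i$. By (4) and (5), for $0=i_0<i_1<\dots<i_t\le n$,
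$$\Big|\bigcap_{l=1}^tG^\delta_{i_lL}\Big|\le2\prod_{l=1}^t\gamma_{(i_l-i_{l-1})L}.$$
If $t\ge2n/J$, at least $n/J$ of the gaps $i_l-i_{l-1}$ are at most $J$. So the points lying in at least $2n/J$ of the sets $G^\delta_L,\dots,G^\delta_{nL}$ have measure at most
$$2(4/\delta)^n(5\varepsilon/\delta^2)^{n/J}.$$
For small $\varepsilon$ this is summable in $n$. By Borel–Cantelli, $\{i:x\in G^\delta_{iL}\}$ has upper density at most $2/J$ for almost every $x$. Preimages of null sets are null, so (4) extends this bound to every residue class modulo $L$. Letting $J\to\infty$ proves the claim.

*Step 2: at the other times the orbit follows the critical orbit.* Take $x$ satisfying Step 1 for all rational $\delta$. Fix $\ell$, and take $\eta<4^{-\ell}$ with $0<2\eta<\min_{1\le i\le\ell}|c_i|$. Call an integer interval $[t,t']$ *bound* if $|f^{t+i}(x)-c_i|<\eta$ for $0\le i\le t'-t$. We have $|f^i(y)-c_i|\le4^iy^2$ for $i\ge1$. Hence each visit to $(-\eta,\eta)$ starts a bound interval of length at least $\ell$, and distinct visits are at least $\ell$ apart.

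By (F3) and compactness, there is $\delta>0$ such that every interval of length at least $\eta$ has all its images of length at least $\delta$. For large $n$, both endpoints of $Z_n(x)$ are mapped to $0$ before time $n$. Thus $r_n(x)<\delta$ implies that $n$ ends a bound interval. By Step 1, the bound intervals contained in $[0,n)$ cover all but $o(n)$ of it.

Order the maximal ones from left to right, and cut each one just before the next begins if they overlap. This partitions their union into bound intervals, all but the last of length at least $\ell$. Therefore
$$\limsup_n\Big|\frac1n\sum_{i<n}\phi(f^ix)\Big|\le\sup_{m\ge\ell}\Big|\frac1m\sum_{i<m}\phi(c_i)\Big|+\sup_{|y-z|\le\eta}|\phi(y)-\phi(z)|.$$
The right side tends to zero as $\ell\to\infty$. ∎

### 2.3 Choice of the parameter

**Proposition 3.** *Let $a_0\in[a_N,4)$, and let $v(a)\in\mathcal S_{N,a}$ be continuous on $[a_0,4]$. For continuum many $a\in(a_0,4)$, the map $f_a$ has no periodic attractor, has SDIC, and almost every orbit has statistics $v(a)$.*

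*Proof. Step 1: words.* Call a $\pm$ word $B$ *dominant* if it is even, begins with $+(-)^N$, and satisfies $S{+}\prec B$ for every proper nonempty suffix $S$. Let $W$ be an even word that begins with $+$ and does not contain $(-)^N$. Then $B^mW$ is dominant for every $m\ge1$, as its three kinds of proper suffix $S$ show.

* If $S$ starts strictly inside a copy of $B$, use the dominance of $B$, since each copy is followed by $+$.
* If $S$ is a suffix of $W$, then $S{+}$ begins with $-$ or with $+(-)^i+$ for some $i<N$. So $S{+}\prec B$.
* If $S=B^rW$ with $0<r<m$, use $W{+}\prec B$ and the evenness of $B^r$.

A sequence with arbitrarily long dominant prefixes, each followed by $+$, exceeds all its shifts. By (F2) it is a kneading sequence. This applies to $B^m(+)^\infty$, so the set
$$D_m(B)=\{a:\ K(a)\text{ begins with }B^m,\ K(a)\prec B^\infty\}$$
is nonempty. By (F1), it converges as $m\to\infty$ to the single point $b(B)=\sup\{a:K(a)\prec B^\infty\}$.

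The map $f_b$, with $b=b(B)$, has a periodic attractor. This is clear if $0$ is periodic. Otherwise $K(b)=B^\infty$ by continuity. Then $f_b^{|B|}$ maps the interval of points with this itinerary increasingly into itself and does not fix $c_1$. The iterates of $c_1$ converge monotonically to a periodic point, which attracts an interval.

*Step 2: construction.* Put $\phi_k(a,s)=\psi_k(a,s)-v_k(a)$, so that $|\phi_k|\le2$. Only $a=4$ has kneading sequence $+(-)^\infty$. So, for large $N'\ge N$, every parameter whose kneading sequence begins with the dominant word $B_1=+(-)^{N'}+$ lies in $(a_0,4)$.

Given $B_i$, let $b_i=b(B_i)$. By (F4), there is $\xi^i\in\Sigma_N$ such that the $f_{b_i}$-orbit of $h_{b_i}(\xi^i)$ has statistics $v(b_i)$. We may assume that $\xi^i$ begins with $+$. Choose $m_i\ge2$ so large that:

1. every $a\in D_{m_i}(B_i)$ satisfies $|a-b_i|<1/i$, and $f_a$ is $(1/i,i)$-concentrated;
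2. $\big|\sum_{t<n}\phi_k(b_i,h_{b_i}(\sigma^t\xi^i))\big|\le(n+m_i)/i$ for all $n$ and all $k\le i$.

Let $W_i$ be an even prefix of $\xi^i$ with $|W_i|\ge i\,m_i|B_i|$, and put $B_{i+1}=B_i^{m_i}W_i$.

By Step 1, $\lim B_i=K(a)$ for some $a$, and $a\in D_{m_i}(B_i)$ for all $i$. Each stage allows at least two values of $m_i$, which lead to different sequences. So continuum many parameters arise.

The word $(-)^N$ occurs in $K(a)$ infinitely often, with unbounded gaps. Hence $K(a)$ is not eventually periodic, and there is no periodic attractor. A renormalization of period greater than $N+1$ would repeat $+(-)^N$ with bounded gaps. So $f_a$ is not infinitely renormalizable, and it has SDIC.

*Step 3: the critical averages.* Fix $k$ and $\gamma>0$. For a word $w$, let $\|w\|$ be the supremum of $|\sum_{t<|w|}\phi_k(a,f_a^tx)|$ over the points $x$ whose itinerary begins with $w$. Then $\|ww'\|\le\|w\|+\|w'\|$. Since the preimages of $0$ are dense, the sums for two such points differ by $o(|w|)$, uniformly in $w$.

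Compare with the point $h_a(\xi^i)$, using condition 2, $b_i\to a$ and Lemma 1. For all large $i$ and every prefix $W$ of $W_i$, this gives
$$\|W\|\le\gamma\,(|W|+m_i|B_i|). \tag{6}$$
Hence $\|B_{i+1}\|\le2m_i|B_i|+\gamma|B_{i+1}|\le2\gamma|B_{i+1}|$ for large $i$. Choose $i_0$ so that (6) and $\|B_i\|\le2\gamma|B_i|$ hold for all $i\ge i_0$.

A prefix of $B_{i+1}$ is either a power of $B_i$ followed by a prefix of $B_i$, or $B_i^{m_i}$ followed by a prefix of $W_i$. Induction on $i\ge i_0$ therefore gives
$$\|w\|\le3\gamma|w|+2|B_{i_0}|$$
for every prefix $w$ of $K(a)$. So the averages of $\phi_k(a,\cdot)$ along the critical orbit tend to zero. Lemma 2, applied to each $k$, completes the proof. ∎

## 3. Temporal and Spectral Characterization

Let $\mathcal S$ be the compact convex set of statistics of all invariant probabilities of $f_4$. The white-noise result of [1] says that $0\in\mathcal S$.

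**Theorem 4.**

*(i) Let $0\le\theta<1$, and let $v:[3,4]\to\theta\mathcal S$ be continuous, for instance constant. Every interval $(4-\varepsilon,4)$ contains continuum many $a$ for which almost every orbit has statistics exactly $v(a)$. These maps have SDIC and no periodic attractor.*

*(ii) Conversely, if $a_i\to4$, some orbit of $f_{a_i}$ has statistics $v^i$, and $v^i\to v$, then $v\in\mathcal S$. Moreover, (i) fails for $\theta=1$.*

By Proposition 3, part (i) reduces to the inclusion $\theta\mathcal S\subset\mathcal S_{N,a}$. This requires infinitely many equalities to hold exactly at a single $a<4$, so weak approximation of measures is not enough. We compare support functions instead. For a finitely supported sequence $p=(p_0,p_1,\dots)$, put
$$H=H(p)=\max_{v\in\mathcal S}p\cdot v\ \ge0,\qquad \hat p(\omega)=\sum_{k\ge1}p_k\cos k\omega .$$

### 3.1 The case $a=4$

We first construct two families of invariant measures. Both are defined by randomly choosing preimages, as in Keane's $g$-measures [16]. The first is a classical Riesz product.

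**Lemma 5.** *For $\ell\ge1$ and $|\lambda|<1/2$, put $\alpha=\lambda+\dots+\lambda^\ell$, $\beta=\lambda^\ell$ and*
$$\rho_0=1,\qquad\rho_1=\frac\lambda{1-\lambda},\qquad\rho_i=\alpha\rho_{i-1}+\beta\rho_{i-2}\quad(i\ge2). \tag{7}$$
*Then $\mathcal S$ contains the vector with $\bar s=0$, $R(i\ell)=\rho_i/2$, and $R(k)=0$ for $\ell\nmid k$.*

*Proof.* The substitution $s=-\cos\vartheta$ turns angle doubling into $f_4$. Let $q=2^\ell+1$. Consider the Markov chain on the circle that moves from $\vartheta$ to each solution of $2\vartheta'=\vartheta$ with probability $\frac12+\lambda\cos q\vartheta'$. It is a Feller chain, so it has a stationary law, and this law is invariant under doubling. Its coefficients $F(m)=E\cos m\vartheta$ satisfy $F(2m)=F(m)$ and, for odd $m$,
$$F(m)=\lambda\Big[F\Big(\frac{m+q}2\Big)+F\Big(\frac{m-q}2\Big)\Big].$$
The supremum of $|F|$ over nonmultiples of $q$ is thus at most $2|\lambda|$ times itself, so it is zero. In particular $\bar s=-F(1)=0$.

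We have $R(k)=\frac12[F(2^k-1)+F(2^k+1)]$, and $2^k\equiv\pm1\pmod q$ only when $\ell\mid k$. Put $d(m)=F(qm)$ and $n_i=(2^{i\ell}-(-1)^i)/q$, so that $R(i\ell)=d(n_i)/2$. The relations $d(2m)=d(m)$ and $d(2m\pm1)=\lambda[d(m)+d(m\pm1)]$ give $d(1)=\lambda/(1-\lambda)$ and
$$d(2^\ell m\pm1)=\alpha d(m)+\beta d(m\pm1).$$
Since $n_i=2^\ell n_{i-1}+(-1)^{i-1}$ and $n_{i-1}+(-1)^{i-1}=2^\ell n_{i-2}$, this yields (7). ∎

**Lemma 6.** *Let $(u_n)$ be a stationary process with $|u_n|\le1/4$. Put*
$$x_n=\frac{u_n}{1-u_{n+1}},\qquad V_n=\frac{1-u_{n+1}}2-u_n^2,\qquad e_k=(-1)^kE[x_0\cdots x_{k-1}V_k].$$
*Then $\mathcal S$ contains the vector with $\bar s=Eu_0$ and $R(k)=E[u_0u_k]+e_k$. Moreover, $\sum_{k\ge1}|e_k|\le5/16$.*

*Proof.* The last claim follows from $|x_n|\le1/3$ and $0\le V_n\le5/8$.

Condition on $u$, set $s_L=u_L$, and build an orbit of $f_4$ backwards. With $r=\sqrt{(1-s_{n+1})/2}$, take $s_n=\pm r$ with probabilities $\frac12\pm x_nr$. The conditional mean of $s_n$ is $x_n(1-s_{n+1})$, that is,
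$$E[s_n-u_n\mid s_{n+1},\dots,s_L]=-x_n(s_{n+1}-u_{n+1}).$$
Hence $Es_n=u_n$ and $\operatorname{Var}s_n=V_n$ for $n<L$. For $n+k<L$,
$$\operatorname{Cov}(s_n,s_{n+k})=(-1)^kx_n\cdots x_{n+k-1}V_{n+k}.$$
Average the law of $s_n$ over $u$ and over $0\le n<L$. Any weak limit as $L\to\infty$ is invariant and has the stated statistics. ∎

These two families show that $H$ controls every quantity needed below.

**Lemma 7.** *For every $p$ we have $\max_\omega\hat p(\omega)\le161H$. If $v\in\mathcal S$ attains $H$, then $p_0v_0\ge-101H$.*

*Proof.* Use Lemma 5 with $\lambda=1/8$ and $\lambda=-1/6$, so that $\rho_1=\pm1/7$. By (7), the tail $\sum_{i\ge2}|\rho_i|$ is at most
$$\frac{|\alpha|+8|\beta|}{7(1-|\alpha|-|\beta|)}.$$
Here $|\alpha|\le1/6$ and $|\beta|\le6^{-\ell}$. The tail is therefore at most $9/28$ for $\ell=1$, and at most $2/29<1/14$ for $\ell\ge2$. With $p^*=\max_{k\ge2}|p_k|$, we obtain
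$$2H\ge\frac{p^*}7-\frac{p^*}{14},\qquad 2H\ge\frac{|p_1|}7-\frac{9p^*}{28}.$$
Thus
$$p^*\le28H,\qquad|p_1|\le77H. \tag{8}$$

Next use Lemma 6 with $u_n=\frac14\cos(n\omega+\varphi)$ and $\varphi$ uniform. Then $Eu_0=0$, $E[u_0u_k]=\frac1{32}\cos k\omega$ and $E|u_0u_k|\le\frac1{32}$. Hence
$$\sum_{k\ge2}|e_k|\le\frac1{32}\cdot\frac{16}9\cdot\frac58\cdot\frac32=\frac1{32}\cdot\frac53 .$$
The symmetry $u\mapsto-u$ removes the odd terms of $e_1$, leaving
$$|e_1|=\Big|E\,\frac{u_0u_1(\frac12-u_1^2)-\frac12u_0u_2}{1-u_1^2}\Big|\le\frac1{32}\cdot\frac{16}{15}.$$
Therefore $\hat p(\omega)\le32H+\frac{16}{15}|p_1|+\frac53p^*\le161H$.

Finally, suppose that $v$ attains $H$ and $p_0v_0<0$. Then $\sum_{k\ge1}p_kv_k\ge0$. Apply Lemma 6 to $-1/4$ times a stationary orbit with statistics $v$. By (8), $H\ge\frac14|p_0v_0|-\frac5{16}\cdot77H$, so $|p_0v_0|\le101H$. ∎

### 3.2 The case $a<4$

An orbit of $f_4$ must be altered to become an orbit of $f_a$, and the alteration could create unwanted spectral lines. The next lemma makes the alterations at sparse random times and corrects their effect on the mean exactly. What remains is noise that is uniformly small in frequency.

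Fix $T=120$ and $D=6\pi(T+1)$.

**Lemma 8.** *Let $M\ge(T+1)^2$, $N=2M$ and $\kappa=1-T/M$. Let $a\ge a_N$ be so close to 4 that $\sup|h_a-h_4|\le1/M$ on $\Sigma_N$. For every orbit $(u_n)$ of $f_4$ and every $L$, there is a random orbit $(s_n)$ of $f_a$ in $h_a(\Sigma_N)$ such that*
$$Es_n=\kappa u_n\quad(0\le n<L),\qquad \operatorname{Var}\sum_{n<L}s_ne^{-j\omega n}\le D^2\Big(\frac LM+4\Big)\quad\text{for all }\omega. \tag{9}$$

*Proof. Construction.* In each block $[iM,(i+1)M)$ place one *marker*, uniformly and independently. An unmarked position $n$ is *free* if $(n,n+T]$ contains a marker, and *copied* otherwise. Define signs $\xi_n$ as follows.

* At a marker, $\xi_n=+$.
* At a copied position, $\xi_n$ is the sign of $u_n$, taken as $+$ if $u_n=0$.
* At a free position, $\xi_n$ is an independent random sign with mean $t_n\in[-\frac12,\frac12]$, to be chosen.

Every block contains a $+$, so $\xi\in\Sigma_N$. Put $s_n=h_a(\sigma^n\xi)$.

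*The mean.* Let $w_n$ be the probability that $n$ is not copied. If $[n,n+T]$ has $i$ points in one block and the rest in the next, then
$$w_n=\frac{T+1}M-\frac{i(T+1-i)}{M^2}\in\Big[\frac TM,\frac{T+1}M\Big].$$
The modulus $|s_n|$ depends only on the later signs. Hence $Es_n-\kappa u_n=t_nA_n+\Delta_n$, where
$$A_n=E\big[|s_n|1_{\rm free}\big],\qquad \Delta_n=E\big[s_n1_{\rm marker}\big]+E\big[(s_n-u_n)1_{\rm copied}\big]+\Big(\frac TM-w_n\Big)u_n .$$
Among the biases, $A_n$ and $\Delta_n$ involve only $t_{n+1},t_{n+2},\dots$

Suppose that $n$ is copied and $n+\ell$ is the first later position that is not. Then $n+\ell+T$ is a marker, an event of probability $1/M$. By (3), $f_4$ has slope $\pm2$ in the coordinate $\arcsin s$, so $|s_n-u_n|\le\pi2^{-\ell}+1/M$. Summing over $\ell\ge1$ bounds the middle term of $\Delta_n$ by $(\pi+1)/M$. Thus
$$|\Delta_n|\le(3+\pi)/M<7/M.$$

Positions $n$ and $n+1$ are both free with probability at least $w_n-2/M$. In that case $\xi_{n+1}=-$ with probability at least $1/4$, and then $|s_n|\ge\sqrt{1-2/a}\ge1/2$. So
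$$A_n\ge\frac{T-2}{8M}>\frac{14}M .$$
Set $t_n=0$ for $n\ge L$, and $t_n=-\Delta_n/A_n$ successively for $n=L-1,\dots,0$. Then $|t_n|\le1/2$, and $Es_n=\kappa u_n$ for $n<L$.

*The variance.* Attach $T$ independent uniform variables to each marker. A free position at distance $d$ before the next marker draws its sign from the $d$-th variable of that marker. The data of different blocks are then independent.

Changing the data of block $i$ changes at most $2(T+1)$ signs, all at positions at least $iM-T$. By (2), the sum in (9) changes by at most $2(T+1)\cdot3\pi=D$. If $iM-T\ge L$, it changes by at most $D(2/3)^{iM-T-L}$. By orthogonality of martingale increments, the variance is at most the sum of the squares of these bounds. This gives (9). ∎

*Proof of Theorem 4.* (i) Take $M$, $N$ and $a$ as in Lemma 8, and fix $p$. The maximum $H$ is attained by an ergodic measure, and hence by the statistics $v$ of an orbit $(u_n)$ of $f_4$. Apply Lemma 8 to this orbit, and let $Q_L(\omega)$ be the variance in (9). Since $\hat p$ has zero average, its negative part has average at most $\max\hat p$. By Lemma 7,
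$$\sum_{k\ge1}p_k\sum_{n<L-k}\operatorname{Cov}(s_n,s_{n+k})=\frac1{2\pi}\int_{-\pi}^{\pi}\hat p\,Q_L\,d\omega\ge-161H\,D^2\Big(\frac LM+4\Big).$$

Average the law of $s_n$ over $n<L$ and take a weak limit as $L\to\infty$. The limit is an invariant measure on $h_a(\Sigma_N)$. Because $Es_n=\kappa u_n$, its statistics $v'\in\mathcal S_{N,a}$ satisfy
$$p\cdot v'\ge\kappa p_0v_0+\kappa^2(H-p_0v_0)-\frac{161D^2}MH\ge\Big[\kappa^2-101(1-\kappa)-\frac{161D^2}M\Big]H,$$
where the second inequality uses Lemma 7 again.

The bracket does not depend on $p$, and it exceeds $\theta$ for large $M$. Every continuous linear functional on $\mathbb R^{\mathbb N}$ is given by a finitely supported $p$. The separation theorem therefore yields $\theta\mathcal S\subset\mathcal S_{N,a}$ for all $a$ close enough to 4. Proposition 3 now gives (i).

(ii) A weak limit of the empirical measures of the $i$-th orbit is $f_{a_i}$-invariant and has statistics $v^i$. A weak limit of these measures as $i\to\infty$ is $f_4$-invariant and has statistics $v$.

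Finally, the fixed point $-1$ gives an element of $\mathcal S$ with mean $-1$. For $a<4$ close to 4, every orbit in $(-1,1)$ eventually stays in $[c_2,c_1]$, and $c_2>-1$. So no such orbit has mean $-1$. ∎

### 3.3 Explicit spectra

Call a *shape* an even nonnegative PSD $\Pi(\omega)$ with average 1 over $[-\pi,\pi]$. It may contain impulses or a singular continuous part.

**Corollary 9.** *For each shape below, there are continuum many $a<4$, arbitrarily close to 4, for which almost every orbit has zero mean and*
$$P(\omega)=\frac{a-2}a\,\Pi(\omega).$$

*(a) The flat shape $\Pi\equiv1$, for which $R(k)=\frac{a-2}a\,\delta(k)$.*

*(b) Any shape with $\Pi\ge0.99$.*

*(c) With the notation of Lemma 5 and any $0\le\theta<1$,*
$$\Pi(\omega)=1-\theta+\theta\,\frac{1-\alpha\rho_1-\beta\rho_2}{\left|1-\alpha e^{-j\ell\omega}-\beta e^{-2j\ell\omega}\right|^2}.$$

*Proof.* By (1), zero mean gives $R(0)=(a-2)/a\le1/2$. For (a), take $v=0$ in Theorem 4.

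In (b), the required ACS is $R(k)=\frac{a-2}{100a}\tau_k$ for $k\ge1$, where $\tau_k=\int\cos k\omega\,d\tau$ for some probability $\tau$. Lemma 7 gives $\sum_{k\ge1}p_k\tau_k\le161H(p)$ for all $p$. By separation, $\frac1{161}(0,\tau_1,\tau_2,\dots)\in\mathcal S$. Since $\mathcal S$ is convex and contains $0$, Theorem 4 applies with $\theta=161/200$.

In (c), we have $|\alpha|+|\beta|<1$ and $\rho_1=\alpha+\beta\rho_1$. So (7) is the Yule–Walker system of a stable autoregression, whose normalized spectrum at frequency $\ell\omega$ is the displayed fraction. Apply Theorem 4 to $2\theta(a-2)/a$ times the vector of Lemma 5. ∎

Case (a) extends the formula $R(k)=\frac12\delta(k)$ of [1] to parameters below 4, so whiteness does not characterize $a=4$. In case (c) with $\ell=1$, the ratio $R(1)/R(0)=\theta\lambda/(1-\lambda)$ tends to 1 as $\theta\to1$ and $\lambda\to1/2$. Thus an arbitrarily large share of the power can be placed in an arbitrarily narrow low-frequency band, with no DC impulse. By dominated convergence, the same ACS results if the time averages are also averaged over uniformly distributed initial conditions, as in [1].

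## 4. Conclusions

The ACS and PSD that the quadratic map can generate as $a\to4$ were characterized up to an arbitrarily small contraction of the set $\mathcal S$. The parameter alone suffices to obtain exact white noise, closed-form narrowband spectra, and any PSD with a white floor carrying 99% of the power. The constant $0.99$ was not optimized.

The parameters are special. They are defined by a limiting process, lie extremely close to 4, and would not be expected to appear in a numerical sweep such as that of [1]. The theorem makes no claim about Lebesgue-typical parameters, and it provides neither an invariant density nor a positive Lyapunov exponent. Whether some $a<4$ with an invariant density has a flat PSD is left open.
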